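\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant 0}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ol}{\boldsymbol{\Omega}^{\mathrm{left}}}
\newcommand{\Or}{\boldsymbol{\Omega}^{\mathrm{right}}}

\begin{document}

\title{Modified quantum master equation from a Dyson series:\\
topological quantum mechanics revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
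\maketitle

\begin{abstract}
Wang and Yan solved the modified quantum master equation for topological
quantum mechanics on $\Rp$ and $[0,1]$, using Stokes' theorem on configuration
spaces and a resummation of Feynman graphs. We give a proof that needs neither.
The propagator defines an associative product for which the BV differential is
a derivation, the BFV operator is a multiplication, and the exponentiated
interaction is a Dyson series. The theorem follows by differentiating this
series with respect to its endpoint.
\end{abstract}

\tableofcontents

\section{Introduction}

In the BV-BFV formalism of Cattaneo, Mnev and Reshetikhin \cite{CMR}, a theory
on a manifold with boundary is consistent when an operator on the boundary
cancels its BV anomaly. This condition is the modified quantum master equation
(mQME). Wang and Yan \cite{WY} made it compatible with Costello's homotopic
renormalization \cite{Cos} for topological quantum mechanics (TQM), building on
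the kernels of Rabinovich \cite{Rab}. Their main theorem says which
interactions and boundary operators satisfy it.

The answer is a pair of equations in the Weyl algebra. In \cite{WY} this
algebra emerges at the end of a graph computation. Here we bring it in at the
start, and the computation reduces to the Leibniz rule.

\subsection{Main results}

Let $V=L\oplus L'$ be a finite dimensional graded symplectic vector space,
split into Lagrangians, and let $\star$ be the Moyal product. Consider a bulk
interaction $I$ of degree $1$ on $V$ and a boundary term $J$ of degree $0$ on
$L$. We reprove the following results of \cite{WY}, with no added hypotheses.
\begin{itemize}
\item On $\Rp$, the mQME with BFV operator $\Ol_{L'}(H,-)$ holds exactly when
\[ I\star I=0,\qquad H=-e^{J/\hbar}\star I\star e^{-J/\hbar}. \]
This is \cite[Theorem 3.2.1]{WY}, and Theorem \ref{main} below. Its version on
the interval is Theorem \ref{interval}.
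\item The ordinary quantum master equation (QME) with boundary condition $L$
holds exactly when $I\star I=0$ and $\Or_L(e^{J/\hbar},I)=0$ (Proposition
\ref{qme}, and Proposition \ref{qmeint} for the interval).
\end{itemize}
From \cite{WY} we take only definitions. The properties of the propagator and
the existence of the ultraviolet limit are proved here.

\subsubsection*{One product for three structures}

On the region $x<y$, twice the propagator from scale $0$ to scale $t$ agrees
with an explicit kernel $W$ that is smooth on the whole quadrant. Contraction
with $W$ is an associative product $*$ on functionals, and each point $x$ gives
a homomorphism $\rho_x$ from the Weyl algebra into this algebra. We show that:
\begin{itemize}
\item the BV differential $D=\dd+\hbar\partial_{K_t}$ is a derivation of $*$;
\item the renormalized splitting turns the BFV operator into $\rho_0(H)*-$;
\item $e^{I_t/\hbar}=\rho_0(e^{J/\hbar})*U$, with $U$ a path-ordered
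$*$-exponential.
\end{itemize}
If $I\star I=0$, a linear differential equation gives $\hbar DU=\rho_0(I)*U$,
up to a term at the far endpoint that drops out. The mQME then reads
\[ \rho_0\big(H\star e^{J/\hbar}+e^{J/\hbar}\star I\big)*U=0 . \]

\subsubsection*{Comparison with configuration space proofs}

The proof in \cite{WY} lifts each Feynman integral to a partially compactified
configuration space, applies Stokes' theorem, and resums two kinds of boundary
faces over all graphs. It then uses a scale $0$ limit of the renormalization of
the splitting to move the BFV operator through the graph sum, and finishes with
a change of operator ordering. The details of the resummation and the limit
statement are left to the reader there. Configuration spaces are also the
method of \cite{GLL} on the circle and of \cite[Appendix B]{CMW} for
constrained mechanics.

Below, the face analysis and the resummation are replaced by the differential
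equation of Lemma \ref{ode}. The BFV operator is identified by a check on
linear functions (Lemma \ref{bfv}). The splitting is used at one scale only,
and the formula for $H$ comes out in its final form. The price is that the
argument uses the ordering of points, so it is special to dimension one.

\subsubsection*{Earlier appearances of the ideas}

Products given by a two-point kernel, and their relation to time ordering and
to the BV differential, are standard in perturbative algebraic QFT
\cite{FR,GR,BMS}. In that Lorentzian setting Rejzner and Schiavina \cite{RS}
write the boundary term of an mQME as a star multiplication, and compare it
with the operator of \cite{CMR} at leading order. Lemma \ref{ode} is a form of
the classical formula for the variation of holonomy (cf.\ \cite{Chen}). In
physics it is the principle that BRST invariance of a path-ordered exponential
amounts to a Maurer--Cartan equation; see \cite{PW} and its references, and
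\cite{GKW} for TQM. Alekseev and Mnev \cite{AM} obtained a master equation with
boundary terms for one-dimensional Chern--Simons theory in an operator
formalism. What we add is the exact realization of the renormalized structures
of \cite{WY} in this language, and the proof that results.

\subsection{Organization of the paper}

Section \ref{s2} sets up contractions and the Weyl algebra. Section \ref{s3}
proves the main theorem, treating first the free theory and then the
interaction. Section \ref{s4} adds a second endpoint, and Section \ref{s5}
deduces the statements on the QME.

\begin{convention}\leavevmode
\begin{itemize}
\item Vector spaces are real and $\mathbb Z$-graded. Koszul signs and summation
over repeated indices are understood. For spaces of forms, duals are continuous
and tensor products are completed.
\item $\OO(E)=\prod_{k\geq0}\Sym^k(E^*)$, and we call $k$ the \emph{polynomial
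degree}. The word ``degree'' alone refers to the $\mathbb Z$-grading, so an
element of nonzero degree has no constant term. We put
\[ \OO_+(E)=\prod_{k\geq2}\Sym^k(E^*)\oplus\hbar\prod_{k\geq1}\Sym^k(E^*)[[\hbar]]. \]
\item A \emph{coefficient} of a series is its part of fixed polynomial degree
and fixed power of $\hbar$. Limits, integrals and derivatives are taken
coefficientwise.
\item Our $\omega,\Pi,I,J,H$ are the
$\omega^\partial,K^\partial,I^\partial,J^\partial,H^\partial$ of \cite{WY}.
\end{itemize}
\end{convention}

\section{Algebraic Preliminaries}\label{s2}

\subsection{Contractions}

Let $(E,\dd)$ be either $(V,0)$ or a de Rham complex with values in $V$. Define
derivations $\dd$ and $\partial_v$ ($v\in E$) of $\OO(E)$ by
$\dd\lambda=(-1)^{|\lambda|}\lambda\circ\dd$ and
$\partial_v\lambda=(-1)^{|v||\lambda|}\lambda(v)$ for $\lambda\in E^*$. For
$T=\sum u\otimes v\in E\otimes E$ put $\partial_T=\sum\partial_u\partial_v$. If
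$|T|=0$, put
\[ F*_TG=m\circ\exp\Big(\hbar\sum\partial_u\otimes\partial_v\Big)(F\otimes G),
   \qquad F,G\in\OO(E)[[\hbar]], \]
where $m$ is the commutative product. The $\partial_v$ are commuting
derivations and $[\dd,\partial_v]=-\partial_{\dd v}$. Hence $*_T$ is
associative, and $\dd$ is a derivation of $*_T$ when $\dd T=0$. For symmetric
$S=\sum u\otimes v$ of degree $0$, the same facts give
$[\partial_S,\dd]=\partial_{\dd S}$ and
$\partial_S\circ m=m\circ(\partial_S\otimes1+1\otimes\partial_S
+2\sum\partial_u\otimes\partial_v)$. Exponentiating,
\begin{equation}\label{wick}
e^{\hbar\partial_S}(F*_TG)=(e^{\hbar\partial_S}F)*_{T+2S}(e^{\hbar\partial_S}G),
\qquad
e^{\hbar\partial_S}\,\dd=(\dd+\hbar\partial_{\dd S})\,e^{\hbar\partial_S}.
\end{equation}
We also need these rules for exponentials, which contain arbitrarily negative
powers of $\hbar$.

\begin{lemma}\label{finite}
Combine finitely many elements of $\OO(E)[[\hbar]]$ and exponentials
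$e^{J/\hbar}$, $J\in\OO_+(E)$, using products $*_T$ and operators
$e^{\hbar\partial_S}$. Expand the result into homogeneous components and
contractions. If all contractions with both ends on the exponentials vanish,
then each coefficient receives finitely many nonzero terms.
\end{lemma}

\begin{proof}
A component of $J/\hbar$ with $k$ arguments and power $\hbar^{g-1}$ has
$k+g\geq2$. Each of its arguments either survives or is used by a contraction,
whose factor $\hbar$ we charge to that argument. So the component contributes
$k+g-1\geq1$ to the sum of the polynomial degree and the power of $\hbar$.
Nothing contributes negatively. Fixing a coefficient therefore bounds the
number and size of these components, then the number of contractions, and then
the size of all other components.
\end{proof}

Such expressions can thus be rearranged freely, and the rules above apply to
them.

\subsection{Moyal product and Weyl quantization}

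Let $\omega$ be the degree $0$ symplectic form of $V=L\oplus L'$. Its inverse
is the antisymmetric tensor $\Pi\in V\otimes V$ with
$(\omega(v,-)\otimes1)\Pi=-v$. Write
\[ \Pi=\Pi_-+\Pi_+,\qquad \Pi_-\in L\otimes L',\quad \Pi_+\in L'\otimes L,
   \qquad \Gamma=\Pi_+-\Pi_-. \]
The tensor $\Gamma$ is symmetric. The \textbf{Moyal product} is
$\star=*_{-\Pi/2}$, and $\Weyl=(\OO(V)[[\hbar]],\star)$ is the Weyl algebra.

Define $\alpha\in(L')^*\otimes L^*$ by $\alpha(l'\otimes l)=\omega(l',l)$.
Choose homogeneous bases $q_i$ of $(L')^*$ and $p^i$ of $L^*$ with
$\alpha=q_i\otimes p^i$, and view $\alpha$ as the function $q_ip^i$. Then
\begin{equation}\label{pq}
(p^i\otimes q_j)(\Pi_-)=-\delta^i_j,\qquad [p^i,q_j]_\star=\hbar\,\delta^i_j .
\end{equation}
The \textbf{Weyl quantizations} $\Ol_{L'}(f,-)$ and $\Or_L(-,f)$ are the
actions of $f\in\Weyl$ on the modules
\[ \OO(L')[[\hbar]]\cong\Weyl\big/\textstyle\sum_i\Weyl\star p^i,\qquad
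   \OO(L)[[\hbar]]\cong\Weyl\big/\sum_iq_i\star\Weyl . \]
In the first, $q_i$ acts by multiplication and $p^i$ by
$\hbar\,\partial/\partial q_i$.

Let $J\in\OO_+(L)$. The tensors $\Pi_\pm$ pair $L$ only with $L'$, so they
never contract $J$ with $J$. All kernels in Section \ref{s3} take values in
their span, so Lemma \ref{finite} covers each use of $e^{\pm J/\hbar}$ there.
In particular $e^{J/\hbar}\star e^{-J/\hbar}=1$. Conjugation by $e^{J/\hbar}$
fixes $p^i$ and sends $q_i$ to $q_i+[J,q_i]_\star/\hbar$. The latter lies in
the ideal of $\Weyl$ generated by $V^*$ and $\hbar$, so this conjugation
preserves $\Weyl$.

\section{BV-BFV Description of TQM on $\Rp$}\label{s3}

\subsection{The free theory}

\subsubsection*{Field spaces and kernels}

We recall the data of \cite[Section 3.1]{WY}. The fields are
$\E=\Omega^\bullet(\Rp)\otimes V$, the map $\pi:\E\to V$ is pullback to $0$,
and $\E_L=\pi^{-1}(L)$. Let $h_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$. Fix a smooth
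even function $\phi$, equal to $1$ near $0$ and supported in $(-c,c)$. With the
abbreviations
\begin{gather*}
\eta[g]=g(x-y)(\dd y-\dd x)-g(x+y)(\dd y+\dd x),\qquad
\delta(a\,\dd x+b\,\dd y)=-\partial_xa-\partial_yb,\\
\gamma^\sharp=\tfrac12\big(\gamma(x,y)\,\Pi_+-\gamma(y,x)\,\Pi_-\big)
\quad\text{for a form $\gamma$ on }\Rp^2,
\end{gather*}
the \textbf{BV kernel} and the \textbf{propagator} are
\[ K_t=\Big(\eta[h_t]-\tfrac12\dd\delta\int_0^t\eta[(\phi-1)h_s]\,\dd s\Big)^\sharp,
\qquad
P(\eps,t)=\Big(-\tfrac12\delta\int_\eps^t\eta[\phi h_s]\,\dd s\Big)^\sharp . \]
The \textbf{renormalized splitting} $\theta_t:L'\to\E$ is given for $y>0$, and
by continuity at $y=0$, by
\[ \theta_t(l')(y)=\lim_{\eps\to0}\,(\omega(l',-)\otimes1)\,2P(\eps,t)(0,y). \]
All three come from one smooth kernel. Put
\begin{gather*}
\chi_t(u)=\int_0^uh_t(v)\,\dd v+\int_0^t\big((\phi-1)h_s\big)'(u)\,\dd s,
\qquad \beta_t=1-2\chi_t,\\
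W_t(x,y)=\tfrac12\big(\beta_t(x+y)\,\Gamma-\beta_t(y-x)\,\Pi\big),
\qquad 2S_t=W_t+\Pi/2 .
\end{gather*}

\begin{lemma}\label{kernel}\leavevmode
\begin{enumerate}
\item[(a)] $S_t$ is symmetric, $K_t=\dd S_t$, and $P(\eps,t)=S_t-S_\eps$.
\item[(b)] As $\eps\to0$, $P=P(\eps,t)$ stays bounded, $2P(x,y)\to W_t(x,y)$
for $x<y$, and $P(x,x)\to S_t(x,x)$ for $x>0$.
\item[(c)] $W_t(0,y)=-\beta_t(y)\Pi_-$. Hence $K_t\in\Sym^2(\E_L)$ and
$\theta_t(l')=\beta_t\,l'$.
\item[(d)] $W_t(x,y)=0$ for $y\geq x+c$, and $S_t(x,x)=0$ for $x\geq c$. Hence
$K_t$ vanishes for $|x-y|>c$, and its pullback to the diagonal vanishes for
$x>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi-1$ vanishes near $0$, the second integrand in $\chi_t$ is smooth
and bounded up to $s=0$. So $\chi_t$ is smooth and odd, and it tends boundedly
to $\frac12\operatorname{sgn}$ as $t\to0$. The heat equation gives
$\partial_t\chi_t=(\phi h_t)'$. Therefore
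\[ \beta_t(0)=1,\qquad \lim_{\eps\to0}\beta_\eps(u)=0\ \ (u>0),\qquad
   \beta_t(u)=0\ \ (u\geq c). \]
For a function $g$ put $\tilde g=g(x-y)+g(x+y)$. Then
$\eta[g']=-\dd\tilde g$ and $\delta\eta[g]=2\widetilde{g'}$, so
$K_t=-\dd\tilde\chi_t^{\,\sharp}$ and
$P(\eps,t)=\tilde\chi_\eps^{\,\sharp}-\tilde\chi_t^{\,\sharp}$. As $\chi_t$ is
odd,
\[ \tilde\chi_t^{\,\sharp}=\tfrac12\big(\chi_t(x-y)\,\Pi+\chi_t(x+y)\,\Gamma\big)
   =\Gamma/4-S_t , \]
and this kernel is symmetric. That proves (a). Parts (b)--(d) follow by
inserting the three properties of $\beta$ into the definition of $W$.
\end{proof}

\subsubsection*{A product on functionals}

Fix $t>0$ and write
\[ W=W_t,\qquad S=S_t,\qquad *=*_W,\qquad D=\dd+\hbar\partial_{K_t}. \]
The $\Omega^\bullet(\Rp)$-linear extension of $f\in\Weyl$ is a form
$f^0_x+\dd x\,f^1_x$ with values in $\OO(\E)[[\hbar]]$, and $\int f$ means
$\int f^1_x\,\dd x$. Here $f^0_x$ is $f$ evaluated on the $0$-form part of the
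field at $x$, while $f^1_x$ is linear in the $1$-form part at $x$. Define
\[ \rho_x(f)=e^{\hbar\partial_S}f^0_x,\qquad
   \tau_x(f)=e^{\hbar\partial_S}f^1_x . \]
Since $S(0,0)=\Gamma/4$, we have $\rho_0=\pi^*e^{\hbar\partial_{\Gamma/4}}$.
Thus $\rho_0$ is injective, and it equals $\pi^*$ on functions on $L$.

\begin{lemma}\label{dga}
$D$ is a derivation of $*$, and for $f,g\in\Weyl$,
\begin{align*}
\rho_x(f\star g)&=\rho_x(f)*\rho_x(g), & D\rho_x(f)&=0,\\
\tau_x(f\star g)&=\tau_x(f)*\rho_x(g)+(-1)^{|f|}\rho_x(f)*\tau_x(g), &
D\tau_x(f)&=-\partial_x\rho_x(f).
\end{align*}
\end{lemma}

\begin{proof}
View $\Pi$ as a constant kernel. By \eqref{wick} and Lemma \ref{kernel}(a),
$e^{\hbar\partial_S}$ carries $(*_{-\Pi/2},\dd)$ to $(*,D)$. So it suffices to
prove the statements for $*_{-\Pi/2}$, $\dd$, $f_x^0$ and $f_x^1$.

A constant kernel is closed, so $\dd$ is a derivation of $*_{-\Pi/2}$. The map
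$f\mapsto f^0_x+\dd x\,f^1_x$ preserves the commutative product and commutes
with $\partial_v$ for constant $v$. Hence it takes $\star$ to $*_{-\Pi/2}$,
which is the left column. The equations $\dd f^0_x=0$ and
$\dd f^1_x=-\partial_xf^0_x$ hold for linear $f$ by the definition of $\dd$,
and for all $f$ by the Leibniz rule.
\end{proof}

\subsubsection*{The splitting and the BFV operator}

By Lemma \ref{kernel}(c), $(l',\varphi)\mapsto\theta_t(l')+\varphi$ is an
isomorphism $L'\oplus\E_L\to\E$. Let
$\mathbb I_{\theta_t}:\OO(\E)\to\OO(L')\otimes\OO(\E_L)$ be pullback along it,
and define the invertible map
\[ \Phi(F)=\mathbb I_{\theta_t}\big(e^{\pi^*\alpha/\hbar}F\big). \]
The formula for $D$ also defines an operator on functionals on $\E_L$, and $D$
commutes with restriction to $\E_L$.

\begin{lemma}\label{bfv}
For $f\in\Weyl$,
\[ \big(\Ol_{L'}(f,-)\otimes1\big)\Phi(F)=\Phi\big(\rho_0(f)*F\big),\qquad
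   (1\otimes D)\Phi(F)=\Phi(DF). \]
\end{lemma}

\begin{proof}
Identify the source and target of $\mathbb I_{\theta_t}$, and write $q_i,p^i$
for $\rho_0(q_i),\rho_0(p^i)$. The $q_i$ are then the coordinates on the factor
$L'$, and the $p^i$ are functionals on $\E_L$. Lemma \ref{kernel}(c) says that
$(\pi\otimes1)W=-(1\otimes\theta_t)\Pi_-$. With \eqref{pq} this gives
\begin{equation}\label{left}
q_i*F=q_iF,\qquad p^i*F=p^iF+\hbar\,\partial F/\partial q_i .
\end{equation}
Conjugation by $e^{q_ip^i/\hbar}$ turns these two operators into $q_i$ and
$\hbar\,\partial/\partial q_i$. This is the first identity for linear $f$. It
follows for all $f$ because both sides are actions of $\Weyl$.

By Lemma \ref{dga}, $D$ commutes with the operators \eqref{left}. So
$\Phi D\Phi^{-1}$ commutes with all $q_i$ and $\partial/\partial q_i$, and
therefore has the form $1\otimes D'$. Setting $q=0$ turns $\Phi(F)$ into
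$F|_{\E_L}$, whence $D'=D$.
\end{proof}

\subsection{The interactive theory}

\subsubsection*{The interaction as a Dyson series}

Let $I\in\OO_+(V)$ have degree $1$ and let $J\in\OO_+(L)$ have degree $0$. On
compactly supported fields, the interactions at scales $0$ and $t$ are
\[ I_0=\pi^*J+\int_{\Rp}I,\qquad
   e^{I_t/\hbar}=\lim_{\eps\to0}e^{\hbar\partial_{P(\eps,t)}}e^{I_0/\hbar}. \]
For $R\geq0$ put
\begin{equation}\label{dyson}
U_R=\sum_{n\geq0}\hbar^{-n}\int_{0<x_1<\dots<x_n<R}
\tau_{x_1}(I)*\dots*\tau_{x_n}(I)\,\dd x_1\cdots\dd x_n,\qquad
Z_R=\rho_0(e^{J/\hbar})*U_R .
\end{equation}
Write $F^{(n)}$ for the part of $F$ of polynomial degree $n$ in the $1$-form
part of the field. The kernels $P$, $S$, $W$ are $0$-forms, so they never
contract a $1$-form argument. Thus the $n$-th term of $U_R$ is $U_R^{(n)}$, and
each coefficient involves finitely many $n$. For the same reason, on fields
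supported in $[0,r]$ the integrands vanish unless all $x_i\leq r$. So
$Z_\infty$ is defined on compactly supported fields.

\begin{proposition}\label{uv}
The limit defining $e^{I_t/\hbar}$ exists and equals $Z_\infty$.
\end{proposition}

\begin{proof}
The functionals $I^1_x$ have degree $0$, so they commute, and
\[ e^{I_0/\hbar}=\sum_{n\geq0}\hbar^{-n}\int_{0<x_1<\dots<x_n}
   e^{\pi^*J/\hbar}\,I^1_{x_1}\cdots I^1_{x_n}\,\dd x_1\cdots\dd x_n . \]
Let $P=P(\eps,t)$. By \eqref{wick} with $T=0$, the operator
$e^{\hbar\partial_P}$ turns the integrand into
\[ e^{\pi^*J/\hbar}*_{2P}\big(e^{\hbar\partial_P}I^1_{x_1}\big)*_{2P}\dots
   *_{2P}\big(e^{\hbar\partial_P}I^1_{x_n}\big). \]
Put $x_0=0$. Each coefficient of this expression is a polynomial in the values
$P(x_i,x_i)$, $i\geq1$, and $2P(x_i,x_j)$, $0\leq i<j$. By Lemma
\ref{kernel}(b) they converge boundedly to $S(x_i,x_i)$ and $W(x_i,x_j)$.
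Dominated convergence gives \eqref{dyson}.
\end{proof}

\begin{lemma}\label{ode}
Put $C_R=\hbar DU_R-\rho_0(I)*U_R+U_R*\rho_R(I)$. Then
\[ C_R^{(0)}=0,\qquad \hbar\,C_R^{(1)}=\int_0^R\tau_x(I\star I)\,\dd x , \]
and $C_R=0$ if $I\star I=0$.
\end{lemma}

\begin{proof}
Abbreviate $\rho=\rho_R(I)$ and $\tau=\tau_R(I)$. We have $U_0=1$ and
$\hbar\,\partial_RU_R=U_R*\tau$. So $C_0=0$, and Lemma \ref{dga} gives
\begin{align*}
\hbar\,\partial_RC_R
&=\big(\hbar DU_R-\rho_0(I)*U_R\big)*\tau+U_R*\tau*\rho
  +\hbar\,U_R*(D\tau+\partial_R\rho)\\
&=C_R*\tau+U_R*(\tau*\rho-\rho*\tau)\\
&=C_R*\tau+U_R*\tau_R(I\star I).
\end{align*}
Hence $C_R^{(0)}=0$ and
$\hbar\,C_R^{(n+1)}=\int_0^R\big(C_x^{(n)}*\tau_x(I)
+U_x^{(n)}*\tau_x(I\star I)\big)\,\dd x$. The claims follow.
\end{proof}

\subsubsection*{The mQME and its solutions}

\begin{definition}[{\cite[Section 3.2]{WY}}]
Let $H\in\Weyl$ have degree $1$. The \textbf{mQME at scale $t$}, with BFV
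operator $\Ol_{L'}(H,-)$, is the following equation on compactly supported
fields:
\begin{equation}\label{mqme}
\big(1\otimes(\hbar\dd+\hbar^2\partial_{K_t})+\Ol_{L'}(H,-)\otimes1\big)\,
\mathbb I_{\theta_t}\big(e^{(\pi^*\alpha+I_t)/\hbar}\big)=0 .
\end{equation}
\end{definition}

The operators are applied under the integral signs of $Z_\infty$. The next
proof shows that the integrands remain compactly supported, which is the role
of ``proper support'' in \cite{WY}. By Lemma \ref{bfv}, the left side of
\eqref{mqme} is $\Phi(A)$, where
\[ A=\hbar DZ_\infty+\rho_0(H)*Z_\infty . \]
The fields $\theta_t(l')$ have compact support. So the mQME says precisely that
$A=0$.

\begin{lemma}\label{anomaly}
Put $B=H\star e^{J/\hbar}+e^{J/\hbar}\star I$. On fields supported in $[0,r]$,
and for $R\geq r+c$,
\begin{equation}\label{master}
A=\rho_0(B)*U_R+\rho_0(e^{J/\hbar})*C_R .
\end{equation}
\end{lemma}

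\begin{proof}
Consider the $1$-form argument of a factor $\tau_x(I)$ in $A$. If it is filled
by an external field or its differential, then $x\leq r$. For at most one
factor it is instead filled by one end of $K_t$. The other end then lies at
$0$, at some $x_j\leq r$, or at $x$ itself, and Lemma \ref{kernel}(d) forces
$x\leq r+c$. So we may replace $Z_\infty$ by $Z_R$ in $A$. By Lemma \ref{dga}
and the definition of $C_R$,
\[ \hbar DZ_R+\rho_0(H)*Z_R
   =\rho_0(B)*U_R+\rho_0(e^{J/\hbar})*C_R-Z_R*\rho_R(I). \]
In the last term all $x_i\leq r$, so $W(x_i,R)=W(0,R)=0$ and $\rho_R(I)$ is not
contracted with $Z_R$. The fields vanish near $R$, and $\rho_R(I)$ has no
constant term since its degree is $1$. So that term is zero.
\end{proof}

\begin{theorem}[Wang--Yan]\label{main}
Let $I\in\OO_+(V)$, $J\in\OO_+(L)$ and $H\in\OO(V)[[\hbar]]$ have degrees $1$,
$0$ and $1$. For any $t>0$, the mQME \eqref{mqme} holds if and only if
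\[ I\star I=0\qquad\text{and}\qquad H=-e^{J/\hbar}\star I\star e^{-J/\hbar}. \]
\end{theorem}

\begin{proof}
The second condition is equivalent to $B=0$. If both conditions hold, then
$A=0$ by \eqref{master} and Lemma \ref{ode}.

Conversely, let $A=0$. By \eqref{master} and Lemma \ref{ode},
\[ A^{(0)}=\rho_0(B),\qquad
   \hbar A^{(1)}=\int_0^\infty\big(\rho_0(B)*\tau_x(I)
   +\rho_0(e^{J/\hbar})*\tau_x(I\star I)\big)\,\dd x . \]
The first formula gives $B=0$. Evaluate the second on fields supported in
$[c,2c]$. By Lemma \ref{kernel}(d) no contraction survives, and $\rho_0(B)$ and
$\rho_0(e^{J/\hbar})$ reduce to their constant terms $0$ and $1$. So, whatever
$B$ is, $\hbar A^{(1)}=\int I\star I$ on these fields.

Take a nonzero smooth $g\geq0$ supported in $[c,2c]$, and $k\geq1$ homogeneous
vectors $v_j\in V$. On the arguments
$g\,\dd x\otimes v_1,\ g\otimes v_2,\dots,g\otimes v_k$, this functional equals
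$\pm(I\star I)(v_1,\dots,v_k)\int g^k\,\dd x$. Hence $I\star I$ is constant.
Its degree is $2$, so it is zero.
\end{proof}

\begin{remark}
The hypothesis $H\star H=0$ of \cite{WY} was not used. It is a consequence of
the mQME, since $-H$ is conjugate to $I$.
\end{remark}

\section{BV-BFV Description of TQM on the Interval}\label{s4}

\subsubsection*{Field spaces and kernels}

Now let $\E=\Omega^\bullet([0,1])\otimes V$, with pullbacks $\pi_0,\pi_1$ to
the endpoints. Take Lagrangian decompositions $V=L_a\oplus L_a'$ for $a=0,1$,
with associated $\Pi_{a,\pm}$, $\Gamma_a$ and $\alpha_a$. Let
$\E_{L_0,L_1}=\pi_0^{-1}(L_0)\cap\pi_1^{-1}(L_1)$, and take $c=0.1$.

The kernels of \cite[Section 4]{WY} are defined by gluing. Outside
$[0.9,1]^2$ they are those of Section \ref{s3} for $L_0\oplus L_0'$. Outside
$[0,0.1]^2$ they are those for $L_1\oplus L_1'$, with $x+y$ replaced by
$x+y-2$. The computation in Lemma \ref{kernel} therefore gives (a) with
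\[ W_t(x,y)=\tfrac12\big(\beta_t(x+y)\,\Gamma_0-\beta_t(y-x)\,\Pi
   -\beta_t(2-x-y)\,\Gamma_1\big),\qquad 2S_t=W_t+\Pi/2 . \]
Parts (b) and (d) hold too, with the statements about the diagonal restricted
to $x<1$ and $x\leq1-c$ respectively. In place of (c) we have
\begin{equation}\label{ends}
W(0,y)=-\beta_t(y)\,\Pi_{0,-},\qquad W(x,1)=-\beta_t(1-x)\,\Pi_{1,+} .
\end{equation}
So $K_t\in\Sym^2(\E_{L_0,L_1})$. The splitting, defined for $0<y<1$ by the
first line below, is
\begin{align*}
\theta_t(l_0',l_1')(y)
&=\lim_{\eps\to0}\sum_{a=0,1}(-1)^a(\omega(l_a',-)\otimes1)\,2P(\eps,t)(a,y)\\
&=\beta_t(y)\,l_0'+\beta_t(1-y)\,l_1' .
\end{align*}
Define $*,D,\rho,\tau,U,C$ as before. Lemmas \ref{dga} and \ref{ode} used only
part (a), so they remain true.

\subsubsection*{The mQME and its solutions}

Let $I\in\OO_+(V)$ and $H_0,H_1\in\Weyl$ have degree $1$, and let
$J_a\in\OO_+(L_a)$ have degree $0$. Define $I_t$ from
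$I_0=\pi_0^*J_0+\pi_1^*J_1+\int_0^1I$, and put
$\Phi(F)=\mathbb I_{\theta_t}(e^{(\pi_0^*\alpha_0-\pi_1^*\alpha_1)/\hbar}F)$.
The mQME is
\begin{equation}\label{mqmeint}
\big(\Ol_{L_0'}(H_0,-)+\Or_{L_1'}(-,H_1)+\hbar D\big)\,\Phi(e^{I_t/\hbar})=0 .
\end{equation}
The three operators act on the three factors of
$\OO(L_0')\otimes\OO(L_1')\otimes\OO(\E_{L_0,L_1})$. The right action carries
the Koszul sign for moving $H_1$ past its argument.

\begin{theorem}[Wang--Yan]\label{interval}
Equation \eqref{mqmeint} holds if and only if
\[ I\star I=0,\qquad H_0=-e^{J_0/\hbar}\star I\star e^{-J_0/\hbar},\qquad
   H_1=e^{-J_1/\hbar}\star I\star e^{J_1/\hbar}. \]
\end{theorem}

\begin{proof}
The tensors $W(a,a)$ and $S(a,a)$ pair $L_a$ only with $L_a'$, and $W(0,1)=0$.
The same holds for $P(\eps,t)$. So Lemma \ref{finite} applies as long as
$E_0=\rho_0(e^{J_0/\hbar})$ stands to the left of $E_1=\rho_1(e^{J_1/\hbar})$.
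The proof of Proposition \ref{uv}, with one more point $x_{n+1}=1$, gives
\[ e^{I_t/\hbar}=Z:=E_0*U_1*E_1 . \]

Let $\bar q_i,\bar p^i$ be coordinates with $\alpha_1=\bar q_i\bar p^i$. By
\eqref{ends}, right $*$-multiplication by $\rho_1(\bar q_i)$ and by
$\rho_1(\bar p^i)$, with its Koszul sign, is $\bar q_i$ and
$\bar p^i-\hbar\,\partial/\partial\bar q_i$ respectively. Under $\Phi$ these
become $\bar q_i$ and $-\hbar\,\partial/\partial\bar q_i$, which is how the
generators act through $\Or_{L_1'}$. So the proof of Lemma \ref{bfv} applies at
both ends, and \eqref{mqmeint} is equivalent to the vanishing of
\begin{equation}\label{masterint}
\begin{split}
A&=\hbar DZ+\rho_0(H_0)*Z+Z*\rho_1(H_1)\\
 &=\rho_0(B_0)*U_1*E_1+E_0*U_1*\rho_1(B_1)+E_0*C_1*E_1 ,
\end{split}
\end{equation}
where
\[ B_0=H_0\star e^{J_0/\hbar}+e^{J_0/\hbar}\star I,\qquad
   B_1=e^{J_1/\hbar}\star H_1-I\star e^{J_1/\hbar}. \]
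The three conditions say $I\star I=B_0=B_1=0$, and they imply $A=0$ by Lemma
\ref{ode}.

Conversely, $A^{(0)}=\rho_0(B_0)E_1+E_0\,\rho_1(B_1)$, since $W(0,1)=0$. This
equals $\rho_0(B_0)$ on fields vanishing at $1$, and $\rho_1(B_1)$ on fields
vanishing at $0$. On fields supported in $[c,2c]$ we again have
$\hbar A^{(1)}=\int I\star I$. So $A=0$ forces all three conditions.
\end{proof}

\section{Consequences for the BV Description}\label{s5}

The QME on the restricted field space is $D(e^{I_t/\hbar}|_{\E_L})=0$ on $\Rp$,
and $D(e^{I_t/\hbar}|_{\E_{L_0,L_1}})=0$ on $[0,1]$. It says that $A$, computed
with $H=0$ or with $H_0=H_1=0$, vanishes on the restricted fields. We recover
the two criteria of \cite[Section 5]{WY}.

\begin{proposition}\label{qme}
On $\Rp$, the QME holds if and only if $I\star I=0$ and
$\Or_L(e^{J/\hbar},I)=0$.
\end{proposition}

\begin{proof}
Now $B=e^{J/\hbar}\star I$. By \eqref{left}, $\rho_0(q_i\star f)$ vanishes on
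$\E_L$ for every $f$. Since $\rho_0=\pi^*$ on functions on $L$, the definition
of $\Or_L$ gives
\[ A^{(0)}|_{\E_L}=\rho_0(B)|_{\E_L}=\pi^*\Or_L(e^{J/\hbar},I). \]
Fields supported in $[c,2c]$ lie in $\E_L$. So both conditions are necessary,
as in Theorem \ref{main}.

If they hold, \eqref{master} reduces to $\rho_0(B)*U_R$ with
$\rho_0(B)|_{\E_L}=0$. By Lemma \ref{kernel}(c), $W\in\E_L\otimes\E$, so this
product differentiates $\rho_0(B)$ only along $\E_L$. It therefore vanishes on
$\E_L$.
\end{proof}

\begin{proposition}\label{qmeint}
On $[0,1]$, the QME holds if and only if
\[ I\star I=0,\qquad \Or_{L_0}(e^{J_0/\hbar},I)=0,\qquad
   \Ol_{L_1}(I,e^{J_1/\hbar})=0 . \]
\end{proposition}

\begin{proof}
As above, $\rho_0(B_0)$ restricts to $\pi_0^*\Or_{L_0}(e^{J_0/\hbar},I)$ on
$\pi_0^{-1}(L_0)$. Likewise $\rho_1(f\star\bar q_i)$ vanishes on
$\pi_1^{-1}(L_1)$, so $\rho_1(B_1)$ restricts there to
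$-\pi_1^*\Ol_{L_1}(I,e^{J_1/\hbar})$. The three evaluations that end the proof
of Theorem \ref{interval}, made inside $\E_{L_0,L_1}$, give necessity.

For sufficiency, note that $W\in\pi_0^{-1}(L_0)\otimes\pi_1^{-1}(L_1)$ by
\eqref{ends}. In the second line of \eqref{masterint}, the first term therefore
vanishes on $\pi_0^{-1}(L_0)$ and the second on $\pi_1^{-1}(L_1)$. The third is
zero by Lemma \ref{ode}.
\end{proof}

\end{document}
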